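\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{exmp}{Example}
\newtheorem{defn}{Definition}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\cn{\mathcal{N}}
\def\cq{\mathcal{Q}}
\def\cf{\mathcal{F}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}

\begin{document}

\title{Transition probabilities on self-similar graphs without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kr\"on and Teufl showed that on a doubly symmetric self-similar graph with bounded geometry and an origin vertex, the $n$-step return probabilities behave like a power of $n$ times a periodic function of $\log n$. We treat graphs generated by an arbitrary substitution, with no symmetry.

If the resistances between the boundary vertices of large cells stay comparable, we obtain an asymptotic expansion to every order, for all pairs of vertices. Neither an origin vertex nor bounded geometry is needed.

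For bounded geometry we remove the condition on the resistances as well. The spectral dimension always exists, the power law is correct up to a power of $\log n$, and the limiting oscillations are quasi-periodic. Examples show that logarithmic factors and incommensurable periods both occur.
\end{abstract}

\maketitle

\section{Introduction}

A random walk on a self-similar graph meets the same geometry at a discrete sequence of scales. One therefore expects its transition probabilities to obey a power law with a log-periodic modulation. Grabner and Woess \cite{GW} proved this for the Sierpi\'nski graph. Building on \cite{K}, Kr\"on and Teufl \cite[Theorem~6]{KT} proved
\begin{equation}\label{eq:KT}
p^{(n)}(o,o)=n^{-d_s/2}\Bigl(\sigma\Bigl(\frac{\log n}{\log\tau}\Bigr)+O(n^{-1})\Bigr)
\end{equation}
with a $1$-periodic function $\sigma$, up to the usual change for bipartite graphs. For other pairs of vertices their error is $o(1)$. They assume bounded geometry, an origin vertex $o$, and that the automorphisms of a cell graph act doubly transitively on its boundary. This symmetry reduces the problem to the iteration of a rational function of one variable, an analysis refined by Teufl \cite{T}. The dynamics in several variables is named in \cite[Section~3]{KT} as the obstacle to going further.

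Outside this class, the general results known to us require an eigenform, that is, a connected electrical network which the substitution reproduces up to a factor. Hambly and Kumagai \cite{HK} then obtain two-sided heat kernel bounds; see also \cite{Ne} for iterated graph systems. For nested fractal graphs the local limit theorem of Croydon and Hambly \cite{CH} yields the leading term, without a rate. Eigenforms need not exist \cite{HHW,S1}, and in their absence we know of no general proof that there is an exponent $d_s$ at all.

In Section~\ref{sec:ssg} we define \emph{coherent} self-similar graphs. They include the graphs of \cite{KT} for which \eqref{eq:KT} was proved, and all locally finite self-similar graphs generated by one labelled cell graph. Such a graph is \emph{balanced} if the resistances between the boundary vertices of its $n$-cells stay comparable. Section~\ref{sec:green} contains the functional equation of the Green function.

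Section~\ref{sec:net} studies the renormalisation map. Preserved partitions and the splitting of degenerate networks come from Sabot \cite{S1}, and so does the complex extension of the map \cite{S2}. The use of projective metrics follows Nussbaum \cite{Nu} and Metz \cite{M}. Convergence of the iterates in the presence of an eigenform is due to Peirone \cite{P}. We need it for more general maps and with an exponential rate, and give a proof.

In Section~\ref{sec:asymp} we prove that on every balanced coherent graph, for all $x$, $y$ and $N$,
\[
p^{(n)}(x,y)=\deg(y)\,n^{-d_s/2}\Bigl(\sigma+\sum_j n^{-\alpha_j}(\log n)^{k_j}\sigma_j+O(n^{-N})\Bigr),
\]
where $\sigma>0$ and the $\sigma_j$ are periodic in $\log n$ (Theorem~\ref{thm:exp}; we suppress parity here). The degrees may be unbounded and the walk may be transient. Formula \eqref{eq:KT} is a special case.

Sections~\ref{sec:deg} and \ref{sec:osc} deal with graphs which need not be balanced. The logarithms of the conductances are shown to move like particles on a line, with finitely many collisions. It follows that on \emph{every} coherent graph with bounded geometry
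\[
p^{(n)}(x,y)\sim\deg(y)\,n^{-d_s/2}\phi(n),\qquad (\log n)^{-C}\le\phi(n)\le(\log n)^{C},
\]
and that all limits of $\phi(un)/\phi(n)$ are quasi-periodic in $\log u$, with one frequency for each collision (Theorem~\ref{thm:gen}).

The examples of Section~\ref{sec:ex} show that \eqref{eq:KT} is false in this generality. In one of them $p^{(n)}(o,o)\asymp(\log n/n)^{2/3}$, and in another the oscillation is not periodic. We do not obtain a closed formula for $\phi$, and we do not address the question of when $\sigma$ is constant.

\section{Self-similar graphs}\label{sec:ssg}

Let $X$ be an infinite, connected, locally finite simple graph with vertex set $VX$ and distance $d_X$. Given $F\subset VX$, the components $C$ of $VX\setminus F$ are called \emph{cells}. We write $\theta C$ for the set of neighbours of $C$ in $F$, and $\hat C$ for the \emph{cell graph} induced on $C\cup\theta C$. Following \cite{K,KT}, $X$ is \emph{self-similar} with respect to a bijection $\psi:VX\to F$ if
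\begin{enumerate}[(F1)]
\item $F$ spans no edge,
\item distinct cells share at most one boundary vertex,
\item two vertices are adjacent exactly when their images under $\psi$ lie in the boundary of a common cell.
\end{enumerate}
We always assume axiom (S1) of \cite{KT}: the cell graphs are finite and are isomorphic by maps which respect the boundaries. Axiom (S2), which we do not assume, requires $\operatorname{Aut}(\hat C)$ to be doubly transitive on $\theta C$. A fixed point of $\psi$ is an \emph{origin vertex}, and \emph{bounded geometry} means bounded degrees.

The sets $K=\psi^{-1}(\theta C)$ span complete graphs of a common order $\theta\ge2$. We reserve the word \emph{clique} for them. They partition the edges of $X$, and each has at most one vertex in $F$. Every cell graph is the union of the same number $\mu$ of cliques. Put $X_1(K)=\hat C$ and $X_{n+1}(K)=\bigcup_{K'\subset X_1(K)}X_n(K')$. The \emph{$n$-cell graph} $X_n(K)$ has $\mu^n$ cliques. It meets $F^n=\psi^n(VX)$ in its boundary $\psi^n(K)$, and it meets the other $n$-cell graphs only there.

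We call $S\subset VX$ \emph{closed} if it contains $\psi^{-1}(S\cap F)$, and also $\psi^{-1}(\theta C)$ for each cell $C$ meeting $S$. Since
\begin{equation}\label{eq:double}
d_X(\psi x,\psi y)\ge 2d_X(x,y),
\end{equation}
all sufficiently large balls about a given vertex are closed.

Label the vertices of each clique by $B=\{1,\dots,\theta\}$. For a quadratic form $Q\ge0$ on $\R^B$ and a union $Y$ of cliques put
\[
Q_Y(v)=\sum_{K\subset Y}Q(v|_K),\qquad
T_KQ(u)=\min\{Q_{X_1(K)}(v)\mid (v\circ\psi)|_K=u\}.
\]
A form obtained by such a minimisation is called a \emph{trace}. Forms are identified with symmetric matrices. A \emph{network} is a form $\sum_{a<b}c_{ab}(u(a)-u(b))^2$ with conductances $c_{ab}\ge0$. Let $E_0$ be the network with all $c_{ab}=1$, and let
\[
Q_s(u)=E_0(u)+s(\theta-1)\sum_a u(a)^2 .
\]

\begin{defn}
The graph $X$ is \emph{coherent} if there are a labelling and a linear space $\cq$ of forms, containing all $Q_s$, such that for positive definite $Q\in\cq$ the form $T_KQ$ lies in $\cq$ and is independent of $K$.
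\end{defn}

If $X$ is generated by a substitution, that is, if all $X_1(K)$ are copies of one labelled graph, we may take for $\cq$ the space of all forms. Under (S2) we may take any labelling and the span of the $Q_s$. Indeed, $(Q_s)_{\hat C}$ depends only on the graph $\hat C$, so its trace is invariant under a doubly transitive group.

From now on $X$ is coherent, and $T=T_K$ for one fixed $K$. The trace of $(Q_s)_{X_n(K')}$ on the boundary is $T^nQ_s$ for every $K'$.

\begin{defn}
The graph $X$ is \emph{balanced} if the ratios of the effective resistances in $X_n(K)$ between pairs of distinct boundary vertices are bounded in $n$.
\end{defn}

This holds if the forms $T^nE_0$ are invariant under a primitive permutation group of $B$. Otherwise, along a subsequence, the pairs with resistance of the smallest order would define a non-trivial invariant partition. In particular (S2) implies balance, and so does a transitive symmetry when $\theta$ is prime.

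\section{Green functions}\label{sec:green}

By the spectral theorem there are finite signed measures $\nu_{xy}$ on $[0,2]$, positive for $x=y$, with $p^{(n)}(x,y)=\deg(y)\int(1-\xi)^n\,d\nu_{xy}$. Put
\[
g_s(x,y)=\int\frac{d\nu_{xy}(\xi)}{s+\xi},\qquad q_n(x,y)=\int_{[0,1]}(1-\xi)^n\,d\nu_{xy}(\xi).
\]
The Green function $g_s$ is the inverse of $(Q_s)_X$. Let $e_n(x,y)=1+(-1)^{n+d_X(x,y)}$ if $X$ is bipartite, and $e_n(x,y)=1$ otherwise.

\begin{lem}\label{lem:parity}
For $n\ge1$ the difference $p^{(n)}(x,y)-e_n(x,y)\deg(y)q_n(x,y)$ vanishes if $X$ is bipartite, and is exponentially small otherwise.
\end{lem}

\begin{proof}
In the bipartite case $\xi\mapsto2-\xi$ multiplies $\nu_{xy}$ by $(-1)^{d_X(x,y)}$. Otherwise the cell graphs are not bipartite, by \cite[Lemma~2]{KT}. On each of them $\sum_{x\sim y}(u(x)+u(y))^2\ge c\sum_x\deg_{\hat C}(x)u(x)^2$ with $c>0$. Summing over the cells shows that the spectrum avoids $\xi=2$.
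\end{proof}

Call a complex symmetric matrix $Q$ \emph{sectorial} if $\operatorname{Re}(e^{i\alpha}Q)$ is positive definite for some real $\alpha$. The map $T$ is a Schur complement, so it extends to a rational map which preserves this property. For sectorial $Q$ in the complexification of $\cq$, the form $Q_X$ is bounded and, after a rotation, coercive on $\ell^2(VX,\deg)$. Its inverse $G(Q)$ is therefore holomorphic in $Q$.

Let $D(Q)$ be the inverse of the restriction of $Q_X$ to $VX\setminus F$, extended by zero. Let $H(Q)u$ be the $Q_X$-harmonic extension of $u\circ\psi^{-1}$ from $F$ to $VX$. Both are computed cell by cell. Like $T$, they are holomorphic near every connected network $E$. For such $E$, let $A_1,\dots,A_\mu$ be the stochastic matrices which send boundary values on $X_1(K)$ to the values of the harmonic extension on its cliques.

\begin{lem}\label{lem:green}
Let $S$ be a finite closed set, and restrict $G,D,H$ to $S\times S$. Then
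\begin{equation}\label{eq:func}
G(Q)=D(Q)+H(Q)\,G(TQ)\,H(Q)^t .
\end{equation}
For a connected network $E\in\cq$, the matrix $\sum_iA_i$ has positive entries, and each $A_i$ contracts the oscillation $\max u-\min u$ by a factor $\vartheta<1$. The matrix $H(E)$, and any product of such matrices, is stochastic and has $1$ as a simple, strictly dominant eigenvalue.
\end{lem}

\begin{proof}
On $VX\times VX$, equation \eqref{eq:func} is block inversion with respect to $F$ and its complement. It restricts to $S$ because the rows of $H$ indexed by $S$ are supported in $S$.

If the $i$-th clique contains the boundary vertex $a$, then it contains no other one, and column $a$ of $A_i$ is positive. If it contains no boundary vertex, all rows of $A_i$ have the same support. So every $A_i$ has a positive column, and every column is positive in some $A_i$. The same applies in every cell. Hence $H(E)$ strictly contracts the supremum of the oscillations over all cliques of $X$, which gives the last assertion.
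\end{proof}

From here on $c$ and $C$ denote positive constants.

\section{Renormalisation of networks}\label{sec:net}

We shall have to enlarge $B$. In this section and in Section~\ref{sec:deg} we therefore consider any \emph{rule}: finite sets $B\subset B^1$ and injections $\iota_1,\dots,\iota_\mu:B\to B^1$ whose images cover $B^1$ and form a connected hypergraph.

For partitions of $B$ we write $J<J'$ if $J$ is strictly finer. The images of $J$ under the $\iota_i$ generate a partition $J^1$ of $B^1$, and $J$ is \emph{preserved} if $J^1$ induces $J$ on $B$. The two trivial partitions are preserved. A \emph{flag} is a chain of preserved partitions.

Let $\cf_J$ be the space of functions constant on the classes of $J$. Let $\cn(J,J')$ be the set of networks on $B/J$ whose connected components are the classes of $J'$. They are positive definite forms on $\cf_J/\cf_{J'}$, and the dimension of this space is the \emph{dimension} of the pair. For preserved $J<J'$,
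\[
TQ(u)=\min\Bigl\{\sum_iQ(v\circ\iota_i)\Bigm| v\in\cf_{J^1},\ v|_B=u\Bigr\}
\]
defines a self-map of $\cn(J,J')$. It is monotone and homogeneous, so it is non-expanding for Thompson's metric
\[
d(P,Q)=\min\{r\mid e^{-r}P\le Q\le e^rP\}.
\]
An \emph{eigenform} of $(J,J')$ is an $E\in\cn(J,J')$ with $TE=\lambda E$.

The effective resistance $R_Q(a,b)$ is comparable to $1/w$, where $w$ is the largest number such that $a$ and $b$ are joined by a path of conductances at least $w$. The \emph{spread} of $Q$ is the largest ratio of two finite non-zero resistances. Sets of bounded spread are relatively compact modulo scalars. For $J<I<J'$ we call $Q$ \emph{$\delta$-split} at $I$ if each resistance within a class of $I$ is at most $\delta$ times each resistance between different classes. A sequence of unbounded spread has a subsequence which is $o(1)$-split at some $I$.

The \emph{parts} of a split network are $Q'\in\cn(J,I)$, obtained by deleting the edges between classes of $I$, and $Q''=Q|_{\cf_I}\in\cn(I,J')$. Order $B$, and let $\pi_Iu(a)$ be the value of $u$ at the first element of the $I$-class of $a$. For $P'\in\cn(J,I)$ and $P''\in\cn(I,J')$ put
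\[
(P'\oplus P'')(u)=P'(u)+P''(\pi_Iu).
\]
This operation is associative. It is a direct sum of forms, so the distance of two sums is the maximum of the distances of the summands.

\begin{lem}\label{lem:split}
Let $J<J'$ be preserved, and let $Q\in\cn(J,J')$ be $\delta$-split at $I$, with $\delta$ small. With constants depending only on the rule:
\begin{enumerate}[(a)]
\item $d(Q,Q'\oplus Q'')=O(\sqrt\delta)$.
\item If $I$ is preserved, then $d(TQ,TQ'\oplus TQ'')=O(\sqrt\delta)$.
\item If $d(TQ,Q)\le C$ and $\delta$ is small in terms of $C$, then $I$ is preserved.
\end{enumerate}
\end{lem}

\begin{proof}
There is a $w$ such that the classes of $I$ are connected by conductances at least $w$, while those between classes are $O(\delta w)$. Hence $(Q-Q')(u-\pi_Iu)=O(\delta)Q'(u)$. As $(Q-Q')(\pi_Iu)=Q''(\pi_Iu)$, the Cauchy--Schwarz inequality gives (a).

Order $B^1$ so that $B$ comes first, and let $\pi=\pi_{I^1}$. The same argument gives
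\[
\sum_iQ(v\circ\iota_i)=(1+O(\sqrt\delta))\sum_i\bigl(Q'((v-\pi v)\circ\iota_i)+Q''(\pi v\circ\iota_i)\bigr).
\]
If $I$ is preserved, then $(\pi v)|_B=\pi_I(v|_B)$. We can thus minimise over $v-\pi v$ and $\pi v$ independently, which proves (b).

Finally, $R_{TQ}(a,b)$ is $O(1/w)$ if $a,b$ lie in one class of $I^1$, and at least $c/(\delta w)$ otherwise. The same holds for $R_Q$ and $I$. This proves (c).
\end{proof}

By repetition the lemma applies to networks split along a flag, with one part for each step of the flag.

\begin{lem}\label{lem:conv}
Let $J<J'$ be preserved. If some orbit in $\cn(J,J')$ has bounded spread, there is an eigenform. If there is an eigenform with eigenvalue $\lambda$, then there is an integer $\kappa\ge1$ such that $(\lambda^{-1}T)^{\kappa n}Q$ converges in $\cn(J,J')$, exponentially fast, for every $Q\in\cn(J,J')$.
\end{lem}

\begin{proof}
Normalise networks to total conductance $1$, and use the metric $\min_{c>0}d(P,cQ)$. The normalised map is non-expanding and maps the compact set $\Omega$ of limit points of the orbit onto itself. The points within distance $\operatorname{diam}\Omega$ of every point of $\Omega$ form a non-empty, compact, convex, invariant set. Brouwer's theorem gives an eigenform.

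Now let $TE=\lambda E$, and let $c_{ab}$ be the conductances of $E$. In this proof vertices are classes of $J$. Let $\mathcal V$ be the complex span of $\cn(J,J')$, with conductances as coordinates. The derivative of $\lambda^{-1}T$ at $E$ is
\[
Lh(u)=\lambda^{-1}\sum_ih(A_iu).
\]
Here $A_iu=v\circ\iota_i$, where $v$ is the harmonic extension of $u$, taken to be zero on components which miss $B$. Since $L$ is order preserving and fixes $E$, its powers are bounded. We claim that every eigenvalue $\omega$ of modulus one is a root of unity.

The map $L$ preserves the tangent cone of $\cn(J,J')$ at $E$, which is given by $h_{ab}\ge0$ whenever $c_{ab}=0$. So it preserves the space $\mathcal V_E$ of forms supported on the edges of $E$, and it acts on $\mathcal V/\mathcal V_E$ by a non-negative matrix. On this quotient the claim follows from the Perron--Frobenius theorem.

It remains to consider $Lh=\omega h$ with $0\ne h\in\mathcal V_E$. Write the bilinear form as $h(u,v)=E(\Theta u,v)$, and normalise $\|\Theta\|=1$ for the Hermitian product given by $E$. Let $W=\ker(1-\Theta^*\Theta)$. For $u\in W$,
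\[
\omega\lambda\|u\|^2=\sum_i\langle\Theta A_iu,A_i\Theta u\rangle .
\]
Since $\sum_i\|A_iv\|^2=\lambda\|v\|^2$ for all $v$, this is a case of equality in the Cauchy--Schwarz inequality. Hence
\begin{equation}\label{eq:twist}
A_iW\subset W,\qquad \Theta A_i=\omega A_i\Theta\quad\text{on }W .
\end{equation}
Define a non-negative matrix, indexed by the directed edges of $E$, by
\[
\Pi_{(a',b'),(a,b)}=\lambda^{-1}\sum_{i:\,\iota_i(a')=a}A_i(b',b).
\]
Computing the current into $a$ of the harmonic extension of $1_b$ gives
\[
\lambda c_{ab}=\sum_{(i,a'):\,\iota_i(a')=a}\ \sum_{b'}c_{a'b'}A_i(b',b)\qquad\text{for all }b\ne a .
\]
Thus the positive row vector $c=(c_{ab})$ satisfies $c\Pi=c$, and $\Pi$ has spectral radius $1$. Also, all terms on the right vanish when $c_{ab}=0$. Let $\nabla_au$ be the vector with entries $u(b)-u(a)$ on the edges $(a,b)$ and zero elsewhere. It follows that
\[
\Pi\nabla_au=\lambda^{-1}\sum_{(i,a'):\,\iota_i(a')=a}\nabla_{a'}A_iu .
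\]
So the span of the $\nabla_au$ with $u\in W$ is $\Pi$-invariant. The row vector $(h_{ab})$ satisfies $h\cdot\nabla_au=-h(u,1_a)=c\cdot\nabla_a\Theta u$, and hence does not vanish on this span. By \eqref{eq:twist},
\[
h\cdot\Pi\nabla_au=\omega\,c\cdot\Pi\nabla_a\Theta u=\omega\,h\cdot\nabla_au .
\]
Therefore $\omega$ is an eigenvalue of $\Pi$, and it is a root of unity by Perron--Frobenius.

Let $\kappa$ be a common order of these roots. As an iterated Schur complement, $f=(\lambda^{-1}T)^\kappa$ is a holomorphic self-map of $\{Q\in\mathcal V\mid\operatorname{Re}Q>0\}$. This convex domain contains no complex line, so it is taut \cite{B}. By \cite[Theorem~2.4.1]{A}, the iterates of a holomorphic self-map of a taut manifold converge locally uniformly if there is a fixed point at which every eigenvalue of the derivative is $1$ or of modulus less than $1$. The limit $f^\infty$ satisfies $f\circ f^\infty=f^\infty\circ f=f^\infty$. For large $m$, the map $f^m-f^\infty$ vanishes at $f^\infty Q$ and has derivative of norm at most $\frac12$ nearby. So eventually every $m$ steps halve $\|f^nQ-f^\infty Q\|$.
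\end{proof}

When there is no eigenform we use the following analogue of a Harder--Narasimhan filtration.

\begin{lem}\label{lem:flag}
Any preserved $J<J'$ are joined by a flag $J=J_0<\dots<J_r=J'$ whose steps $(J_{k-1},J_k)$ have eigenforms with eigenvalues $\lambda_1\ge\dots\ge\lambda_r$.
\end{lem}

\begin{proof}
We use induction on the dimension. Fix $P\in\cn(J,J')$. After normalisation, $Q\mapsto TQ+\eps P$ maps the convex set of normalised networks into a compact subset. Hence there are normalised $P_\eps$ with $TP_\eps+\eps P=\lambda_\eps P_\eps$. The $\lambda_\eps$ are bounded. They are bounded away from zero because $T^nP_\eps\le\lambda_\eps^nP_\eps$ and $T^nP\ge c^nP$. Along a sequence $\eps\to0$ we have $\lambda_\eps\to\lambda_1>0$, $P_\eps\to E$ and $TP_\eps\to\lambda_1E$.

Let $I$ be the partition into components of $E$. The resistance between $a$ and $b$ in $TP_\eps$ stays bounded exactly when they lie in one class of $I$. Computed on $B^1$, it stays bounded exactly when they lie in one class of $I^1$. So $I$ is preserved. If $I=J'$ we are done.

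Otherwise $P_\eps$ is $o(1)$-split at $I$, and Lemma~\ref{lem:split}(b) yields $TE=\lambda_1E$ and $TP_\eps''\le(\lambda_1+o(1))P_\eps''$. Apply the induction hypothesis to $(I,J')$, and let $E_2$ be the first eigenform, with eigenvalue $\lambda_2$. Iterating $T$ on an inequality $E_2\le C_\eps P''_\eps$ of forms on $\cf_I$ shows $\lambda_2\le\lambda_1+o(1)$.
\end{proof}

\section{Asymptotic analysis}\label{sec:asymp}

Let $\Omega$ be a multiplicative semigroup consisting of $1$ and of points of the punctured open unit disc which accumulate only at $0$. A convergent sequence in a Banach space is \emph{expandable} over $\Omega$ if, for every $\eps>0$, it is a finite sum of terms $\omega^nP_\omega(n)$ plus $O(\eps^n)$, with $\omega\in\Omega$ and polynomials $P_\omega$. By Taylor's formula, maps holomorphic near the limit preserve this property. The next lemma is a standard bootstrap.

\begin{lem}\label{lem:boot}
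Let an orbit of a holomorphic map in a Banach space converge exponentially to a fixed point at which the derivative is compact. Then it is expandable over the semigroup generated by $1$ and the eigenvalues $\omega$ of the derivative with $0<|\omega|<1$.
\end{lem}

\begin{proof}
Write $z_{n+1}=\Lambda z_n+R(z_n)$ with $R(z)=O(\|z\|^2)$ and $z_n=O(q^n)$, $q<1$. Suppose we have an expansion with error $O(\eps^n)$, $\eps\le q$; initially it is empty and $\eps=q$. Then $R(z_n)$ has an expansion with error $O((q\eps)^n)$.

Choose $\eps'\in(q\eps,\sqrt q\,\eps)$ which is not the modulus of an eigenvalue. Split off the finite-dimensional spectral subspace of $\Lambda$ belonging to $|\omega|>\eps'$. In the linear recurrence, each forcing term $\omega^nP(n)$ has a particular solution of the same type. The error term has a solution $O(\eps'^n)$, found by summing from infinity on that subspace and from zero on its complement. Solutions of the homogeneous recurrence are exponential polynomials up to $O(\eps'^n)$. Terms with $|\omega|\ge1$ are absent since $z_n\to0$. Thus $\eps$ can be replaced by $\eps'$.
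\end{proof}

If $X$ is balanced, Lemma~\ref{lem:conv} for the trivial partitions gives an eigenvalue $1/\rho$, and an integer $\kappa$ for which $(\rho T)^{\kappa n}E_0$ converges exponentially. Put $\tau=\mu\rho$.

\begin{thm}\label{thm:exp}
Let $X$ be coherent and balanced. Then $\tau>1$. Put $d_s=2\log\mu/\log\tau$ and $l_n=\log n/(\kappa\log\tau)$. There is a positive, real analytic, $1$-periodic function $\sigma$ such that for all $x,y\in VX$ and $N>0$,
\[
p^{(n)}(x,y)=e_n(x,y)\deg(y)\,n^{-d_s/2}\Bigl(\sigma(l_n)+\sum_jn^{-\alpha_j}(\log n)^{k_j}\sigma_j(l_n)+O(n^{-N})\Bigr).
\]
The sum is finite, $\operatorname{Re}\alpha_j>0$, the $k_j$ are non-negative integers, and the $\sigma_j$ are analytic and $1$-periodic. The sum and the error depend on $x$ and $y$, but $\sigma$ does not.
\end{thm}

\begin{proof}
Fix a finite closed set $S$ containing $x$ and $y$. Iterating \eqref{eq:func} gives an equation of the same form for $T^\kappa$, and the assertions of Lemma~\ref{lem:green} persist. We therefore write $T,\psi,\mu,\rho,\tau$ for their $\kappa$-th powers. Put $f=\rho T$. Then $E_n=f^nE_0$ tends exponentially to a connected network $E=fE$.

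\emph{Step 1: the linearisation.} The derivative of $f$ at $E$ is $LQ=\rho\sum_iA_i^tQA_i$. From $L^nE=E$ we get $1\le C(\rho\mu\vartheta^2)^n$, so $\tau>1$. On the forms with $Q\one=0$ the powers of $L$ are bounded. On the quotient, with coordinate $Q\one$, the map $L$ acts by the positive matrix $\rho\sum_iA_i^t$, whose Perron eigenvalue is $\tau$. So $\tau$ is a simple, strictly dominant eigenvalue of $L$.

\emph{Step 2: rescaling.} Starting with $Z_0(s)=Q_s$, $M_0=1$ and $U_0=0$, define
\begin{gather*}
Z_{n+1}(\tau s)=f(Z_n(s)),\qquad M_{n+1}(\tau s)=M_n(s)H(Z_n(s)),\\
U_{n+1}(\tau s)=\rho^{-1}\bigl(U_n+M_nD(Z_n)M_n^t\bigr)(s).
\end{gather*}
The form $Q_s$ is sectorial for $s\notin(-\infty,0]$, and for these $s$ equation \eqref{eq:func} gives
\begin{equation}\label{eq:resc}
\rho^{-n}g_{s/\tau^n}=\bigl(U_n+M_nG(Z_n)M_n^t\bigr)(s).
\end{equation}

Write $Z_n=E_n+s\dot E_n+s^2W_n(s)$. Then $\dot E_{n+1}=\tau^{-1}f'(E_n)\dot E_n$. The matrices $\tau^{-1}f'(E_n)$ tend exponentially to $L/\tau$, whose powers converge. So $\dot E_n$ tends exponentially to some $\dot E$ with $L\dot E=\tau\dot E$. The value $\dot E_n(\one)$ is independent of $n$, whence $\dot E(\one)>0$.

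Next, $W_{n+1}(\tau s)$ is a holomorphic function of $E_n$, $\dot E_n$, $s$ and $W_n(s)$. Its derivative in the last variable is $\tau^{-2}f'(Z_n(s))$. Take a norm with $\|L\|<\tau^2$. For large $n$ and on a small disc $|s|<s_0$, this recursion is a uniform contraction of a large ball, with exponentially convergent parameters. Hence $Z_n\to Z$ exponentially and uniformly on the disc.

In the same way, $M_n(0)=H(E_0)\cdots H(E_{n-1})$ converges exponentially. By Lemma~\ref{lem:green} the limit has equal rows. The recursion for $(M_n(s)-M_n(0))/s$ contracts by a factor close to $1/\tau$. So $M_n\to M$ exponentially on a small disc. In
\[
M(s)=M(s/\tau^n)\,H(Z(s/\tau^n))\cdots H(Z(s/\tau))
\]
the products of the factors $H$ are bounded. Letting $n\to\infty$ shows that $M(s)$ has equal rows for all $s$.

\emph{Step 3: expansion of the Green function.} The pairs $(Z_n,M_n)$, for large $n$, form an orbit of a holomorphic map in the space of bounded holomorphic functions on the disc. Its derivative is compact, because it factors through restriction to a smaller disc. By Lemma~\ref{lem:boot} the pairs are expandable over some $\Omega$.

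For $\alpha=\arg s$ we have
\[
\operatorname{Re}\bigl(e^{-i\alpha/2}Z(s)\bigr)=\cos(\alpha/2)(E+|s|\dot E)+O(|s|^2).
\]
Since $\dot E(\one)>0$, the form $Z(s)$ is sectorial on $\Sigma=\{0<|s|<s_1,\ |\arg s|<3\pi/4\}$ for small $s_1$. So $M_nG(Z_n)M_n^t$ is expandable, locally uniformly on $\Sigma$.

Let $\eps=\tau^{-N}$. We may assume that $\eps$ is not the modulus of an element of $\Omega$. Choose $m$ with $\rho^{-1}\tau^{-m}<\eps$. On functions vanishing to order $m$ at $0$, the linear part of the recursion for $U_n$ has norm at most $\rho^{-1}\tau^{-m}$. Hence $U_n$, less its Taylor polynomial of degree $m-1$, has an expansion over $\Omega$ with error $O(\eps^n)$. Differentiating \eqref{eq:resc} $m$ times gives
\[
(\rho\tau^m)^{-n}g^{(m)}_{s/\tau^n}=\sum_{|\omega|>\eps}\omega^nP_\omega(n,s)+O(\eps^n),
\]
locally uniformly on $\Sigma$. The matrix $P_1$ is independent of $n$. All its entries are equal, because $M$ has equal rows.

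Compare the expansions at $(n+1,s)$ and $(n,s/\tau)$. By their uniqueness, the formula $g_\omega(s/\tau^n)=(\omega\rho\tau^m)^nP_\omega(n,s)$, $n\in\Z$, defines a holomorphic function $g_\omega$ on $|\arg s|<3\pi/4$. On $|\arg s|\le2\pi/3$ it has polynomial growth, and
\[
g^{(m)}_s=\sum_\omega g_\omega(s)+O\bigl(|s|^{N-m-1+d_s/2}\bigr)\qquad(s\to0).
\]

\emph{Step 4: transfer.} Let $k(t)=\int e^{-t\xi}\,d\nu_{xy}$. For $|\arg t|\le\pi/12$,
\[
(-t)^mk(t)=\frac1{2\pi i}\int e^{ts}g_s^{(m)}(x,y)\,ds,
\]
along the rays $\arg s=\pm2\pi/3$ joined by an arc of radius $1/|t|$. Hence $k(t)=\sum_\omega k_\omega(t)+O(|t|^{-d_s/2-N})$, where $k_\omega$ is defined in the same way from $g_\omega$. A change of variable shows that $(\mu/\omega)^nk_\omega(\tau^nt)$ is a polynomial in $n$ of bounded degree, constant if $\omega=1$. If $\omega=\tau^{-\alpha}$, this says that $t^{d_s/2+\alpha}k_\omega(t)$ is a polynomial in $\log t$ whose coefficients are analytic and $1$-periodic in $\log t/\log\tau$. The term $\omega=1$ defines $\sigma$. It is the same for all $x,y\in S$, and $S$ is arbitrarily large.

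The expansion holds in a sector, so it can be differentiated. For every $N'$ we have, uniformly in $0\le\xi\le1$,
\[
(1-\xi)^n=e^{-n\xi}\Bigl(1+\sum_{0<i<N'}n^{-i}P_i(n\xi)\Bigr)+O(n^{-N'})
\]
with universal polynomials $P_i$. So, up to $O(n^{-N'})$, the difference $q_n(x,y)-k(n)$ is a finite linear combination of terms $n^{j-i}k^{(j)}(n)$ with $i\ge1$. Lemma~\ref{lem:parity} now gives the expansion.

\emph{Step 5: positivity.} By Step 1, $\dot E\one$ is a Perron vector with positive sum, so all its entries are positive. Fix a small $s>0$ for which $Z(s)\one$ is positive. Let $\zeta$ be the time which the walk needs to go from $v\in F^n$ to $F^n\setminus\{v\}$. Let $a$ run through the labels of $\psi^{-n}v$ in the cliques containing it. Solving the Dirichlet problem for $(Q_{s/\tau^n})_X$ gives
\[
1-\mathbb E_v(1+s\tau^{-n})^{-\zeta}=\frac{\sum_a(Z_n(s)\one)_a}{\sum_aZ_n(s)_{aa}}\ge c
\]
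for large $n$. Thus $\zeta>c'\tau^n$ with probability at least $c'$, for some $c'>0$.

The walk from $x\in S$ enters $F^n$ in $\psi^n(S)$. With probability at least $c'$ it therefore stays until time $c'\tau^n$ in the union of the $X_n(K)$ with $K\cap S\neq\emptyset$. This set has total degree $O(\mu^n)$. Reversibility and the Cauchy--Schwarz inequality give $p^{(2j)}(x,x)\ge c\mu^{-n}$ for $j\le c'\tau^n$. Hence $\sigma>0$.
\end{proof}

The possible exponents are determined by two finite matrices. Indeed, the lowest order term of an eigenfunction shows that each non-zero eigenvalue in Step~3 is an eigenvalue of $L$ or of $H(E)$, divided by a power of $\tau$.

Under (S2) we have $E=E_0$, $\kappa=1$ and $\dim\cq=2$. Near $s=0$ we can then write $Q_s=a(s)Z(b(s))$ with $a,b$ holomorphic and $b(0)=0$. So $Z_n(s)=a(\tau^{-n}s)Z(\tau^nb(\tau^{-n}s))$ is holomorphic in $\tau^{-n}$. At an origin vertex we may take $S=\{o\}$, $H=1$ and $D=0$. Only integers $\alpha_j$ and no logarithms occur, and we recover \eqref{eq:KT}, with $\deg(o)\sigma$ in place of $\sigma$.

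\section{Degenerating networks}\label{sec:deg}

We return to an arbitrary rule. For each pair of preserved partitions fix a flag and eigenforms as in Lemma~\ref{lem:flag}. We call its steps the \emph{pieces} of the pair, and the logarithms of their eigenvalues \emph{velocities}. There are finitely many velocities. Let $\kappa$ be a common multiple of the integers of Lemma~\ref{lem:conv}, over all pairs which have an eigenform.

\begin{lem}\label{lem:line}
Let $E_1,\dots,E_r$ be eigenforms, with eigenvalues $e^{v_k}$, of the steps of any flag from $J$ to $J'$.
\begin{enumerate}[(a)]
\item If $x_k$ and $x_k+nv_k$ are both non-increasing in $k$, then
\[
d\Bigl(T^n\bigoplus e^{x_k}E_k,\ \bigoplus e^{x_k+nv_k}E_k\Bigr)=O(\log(n+2)),
\]
uniformly in the $x_k$.
\item The velocities of the pieces of $(J,J')$ lie between $\min v_k$ and $\max v_k$.
\end{enumerate}
\end{lem}

\begin{proof}
If all gaps $x_k-x_{k+1}$ exceed a large number $w$, then by Lemma~\ref{lem:split} the error in one step is $O(e^{-w/2})$. Replace $x_k$ by $x_k-kw$ with $w=2\log(n+2)+C$. This costs $O(w)$, and the $n$ errors add up to $O(1)$ because $T$ is non-expanding. This proves (a).

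For $P=\bigoplus e^{-kw}E_k$ we have $e^{\min v_k-o(1)}P\le TP\le e^{\max v_k+o(1)}P$ as $w\to\infty$. Iterate these inequalities, and compare with (a) applied to the pieces, with all $x_k=0$. This proves (b).
\end{proof}

A \emph{configuration} is a flag from $J$ to $J'$ whose steps, called \emph{blocks}, carry strictly decreasing real \emph{heights}. It moves as follows. Each block breaks into its pieces, which start at its height and travel with their velocities. By Lemma~\ref{lem:flag} the heights stay ordered until the first positive time at which two pieces with different velocities meet. At this \emph{collision time} we merge all pieces of equal height into blocks and start again. If $E_k$ and $x_k(u)$ are the eigenforms and heights of the pieces at time $u$, put
\[
\hat Q(u)=\bigoplus e^{x_k(u)}E_k .
\]

\begin{lem}\label{lem:motion}
The number of collision times is bounded, and $d(T^n\hat Q(0),\hat Q(n))=O(\log(n+2))$. Both bounds are independent of the configuration.
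\end{lem}

\begin{proof}
Let a piece of dimension $m$ occupy $m$ consecutive positions, and let $v(k)$ be the velocity at position $k$. Consider a block at a collision time. The incoming velocities are non-decreasing along it. The outgoing ones are non-increasing, and lie in the same range by Lemma~\ref{lem:line}(b). So each collision changes some $v(k)$. Moreover, the velocity at the first position of a block cannot decrease, and if it is unchanged then the whole block leaves with this velocity.

Take a time interval in which $v(1),\dots,v(k-1)$ do not change. As long as $k$ is first in its block at each collision time, $v(k)$ is non-decreasing in a finite set. Once $k$ is not first, it leaves together with $k-1$, and stays with it for the rest of the interval. By induction on $k$, each $v(k)$ changes a bounded number of times.

Between collisions Lemma~\ref{lem:line}(a) applies. At a collision time $\hat Q$ jumps by $O(1)$, and rounding this time to an integer also costs $O(1)$.
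\end{proof}

Pieces which travel together may still drift apart logarithmically in the true orbit. The next lemma shows that this drift is invisible over bounded times.

\begin{lem}\label{lem:reg}
Let $\tilde T=e^{-v}T$, $P_j\in\cn(J,J')$ and $N_j\to\infty$. Suppose that $d(\tilde TP_j,P_j)$ is bounded and that $\max_{n\le N_j}d(\tilde T^nP_j,P_j)=o(N_j)$. Then $P_j^*=\tilde T^{2N_j}P_j$ satisfies $d(\tilde T^\kappa P^*_j,P^*_j)\to0$.
\end{lem}

\begin{proof}
Note that $d(\tilde T^nP,P)$ does not increase when $P$ moves along its orbit. So $d(\tilde TP,P)\le C$ for all points $P$ of the given orbits. Every such $P$ is at bounded distance from $\hat Q(0)$ for some configuration. Indeed, if its spread is bounded, use one block. If it is large, split $P$ at a preserved partition by Lemma~\ref{lem:split}, apply induction on the dimension to the parts, and adjust the heights by constants.

Suppose that $d(\tilde T^nP,P)\le\eta\ell$ for all $n\le\ell$, where $\eta$ is a small constant and $\ell$ is large. By Lemma~\ref{lem:motion}, $[0,\ell]$ contains an interval of length $c\ell$ without collisions. On it all velocities equal $v$, since otherwise the orbit would move by at least $c'\ell-O(\log\ell)>2\eta\ell$. So the orbit moves by $O(\log\ell)$ on this interval. By monotonicity and the triangle inequality, $P'=\tilde T^\ell P$ satisfies $d(\tilde T^nP',P')=O(\log\ell)$ for all $n\le\ell$. Thus we may repeat the argument with $P'$ and $\lfloor\ell/2\rfloor$, until $\ell$ falls below a constant. Starting with $\ell=N_j$, this takes at most $2N_j$ steps of $\tilde T$. We obtain $d(\tilde T^nP_j^*,P_j^*)\le C\log(n+2)$ for all $n\le N_j$ and large $j$. The same argument, started with $\ell=\lfloor N_j/2\rfloor$, gives this bound for $\tilde T^{N_j}P_j$ and $n\le N_j/2$.

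If the lemma fails, a subsequence $R_j$ of $\tilde T^{N_j}P_j$ is therefore \emph{bad}: there is $\eps>0$ such that for every $n$,
\[
\limsup_jd(\tilde T^nR_j,R_j)\le C\log(n+2),\qquad \liminf_jd(\tilde T^{n+\kappa}R_j,\tilde T^nR_j)\ge\eps .
\]
Take a pair of preserved partitions of least dimension which has a bad sequence. Its bad sequences have bounded spread. Otherwise a subsequence is $o(1)$-split at a preserved partition. By Lemma~\ref{lem:split}, each distance above is then the larger of those of the two parts, up to $o(1)$. Pass to a subsequence along which all these distances converge. The second kind is non-increasing in $n$, so one of the parts is bad, contrary to minimality.

Hence, after multiplication by scalars, a subsequence of $R_j$ tends to some $R$. The orbit $(\tilde T^jR)_j$ is again bad, so it has bounded spread. By Lemma~\ref{lem:conv} there is an eigenform. Its eigenvalue is $e^v$, because the orbit moves sublinearly. So $\tilde T^{\kappa j}R$ converges, and the orbit is not bad.
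\end{proof}

\section{Oscillation in the general case}\label{sec:osc}

Let $X$ be coherent with bounded geometry. Let $o$ be its origin vertex if there is one. If not, the fixed point theorem of \cite{K} (see \cite[Lemma~1]{KT}) provides a clique $K_0\subset X_1(K_0)$. We then take $o\in K_0$ and $T=T_{K_0}$. Write $g(s)=g_s(o,o)$, and let $\|\cdot\|$ denote the distance to the nearest integer.

\begin{thm}\label{thm:green}
There are $\gamma\in(0,\frac12]$ and $c_1,\dots,c_r,C>0$ such that $\Lambda(t)=\log g(e^{-t})-\gamma t$ satisfies $\Lambda(t)=O(\log t)$ and, for every $h>0$,
\[
\limsup_{t\to\infty}|\Lambda(t+h)-\Lambda(t)|\le C\sum_j\|c_jh\| .
\]
\end{thm}

\begin{proof}
\emph{Step 1: rough bounds.} Since $X$ contains a ray from $o$, we have $g(s)=O(s^{-1/2})$. For a lower bound, let $v\in F^n$ and $1\le k<n$. The images under $\psi^k$ of the neighbours of $\psi^{-k}v$ form a set of bounded size which separates $v$ from the rest of $F^n$. By (F1) it lies in $F^k\setminus F^{k+1}$. The edges at these sets form disjoint cuts, so $T^nE_0\to0$ by the Nash-Williams inequality. Monotonicity and homogeneity improve this to $T^nE_0=O(q^n)$ with $q<1$.

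Let $S\ni o$ be finite and closed. The harmonic extension from $F^n$ of the indicator of $\psi^n(S)$ equals $1$ at $o$. Using it as a test function gives $1/g(s)=O(q^n+s\mu^n)$. Hence $g(s)\ge s^{-c}$ for small $s$. So the exponent $\gamma$ found below lies in $(0,\frac12]$.

\emph{Step 2: reduction to a rule.} Add a ground vertex $*$, common to all cliques. Then $Q_s$ is a network on $B\cup\{*\}$, and $g(s)$ is the resistance between $o$ and $*$.

If $o$ is an origin vertex, let $Y_n=\bigcup_{K\ni o}X_n(K)$, and let $\mathcal A$ list the labels of $o$ in these cliques. Otherwise let $Y_n=X_n(K_0)$ and $\mathcal A=\{0\}$, where $0$ is a new label. Each clique receives a private vertex $0$, and that of $K_0$ serves as the boundary vertex $0$ of the rule. To $Q_s$ we add a unit conductance between $0$ and the label of $o$ in $K_0$. By induction, the $n$-th iterate is the trace of $Y_n$ with a pendant edge at $o$.

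In both cases denote the $n$-th iterate for $s=e^{-t}$ by $Q(n,t)$. By \eqref{eq:double}, a vertex $w$ which is not fixed by $\psi$ is not periodic, and $d_X(o,\psi^nw)\ge c2^n$ for large $n$. So the walks from $o$ on $Y_n$ and on $X$ agree up to time $c2^n$. Their Green functions at $o$ differ by $O(s^{-1}(1+s)^{-c2^n})$. As $g(s)\to\infty$, we get
\begin{equation}\label{eq:read}
\frac1{g(e^{-t})}\sim\sum_{a\in\mathcal A}\frac1{R_{Q(n,t)}(a,*)}\qquad(t\to\infty,\ n\ge2t).
\end{equation}

\emph{Step 3: the exponent.} The network $Q(0,t)$ is $O(e^{-t})$-split at the preserved partition which separates $*$ from all other labels. Its first part is constant, and its second is proportional to $e^{-t}$. In particular $d(Q(n+1,t),Q(n,t))$ is uniformly bounded.

Give the two blocks the heights $0$ and $-1$. Let $u_1<\dots<u_r$ be the collision times, and put $u_0=0$, $u_{r+1}=\infty$. Multiplying all heights by $t$ multiplies all times by $t$. So Lemma~\ref{lem:motion} gives
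\begin{equation}\label{eq:shadow}
d\Bigl(Q(n,t),\bigoplus e^{tx_k(n/t)}E_k\Bigr)=O(\log t)\qquad\text{for }n=O(t).
\end{equation}
After time $u_r$, consider the first piece whose coarser partition joins $*$ to an element of $\mathcal A$. Let $x(u)$ be its height. By \eqref{eq:read} and \eqref{eq:shadow}, $\log g(e^{-t})=-tx(u)+O(\log t)$ for each $u>\max(2,u_r)$. Hence $x(u)$ is a constant $-\gamma$, and $\Lambda(t)=O(\log t)$.

\emph{Step 4: comparison of $t$ and $t+h$.} Fix $u_j'\in(u_j,u_{j+1})$ with $u_r'>2$, and put $n_j=\lfloor u'_jt\rfloor$. During $(u_j,u_{j+1})$ group the pieces of equal height into \emph{clusters}, with heights $x_{jk}(u)$ and velocities $v_{jk}$. By \eqref{eq:shadow}, $Q(n,t)$ is $e^{-ct}$-split along the flag of the clusters when $n/t$ is near $u_j'$. By Lemma~\ref{lem:split} its parts follow orbits of $T$ there, up to $o(1)$. By \eqref{eq:shadow} again, Lemma~\ref{lem:reg} applies to them with $v=v_{jk}$ and with a small multiple of $t$ as time span. So the parts $P_{jk}$ of $Q(n_j,t)$ satisfy
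\begin{equation}\label{eq:reg}
d(T^\kappa P_{jk},e^{\kappa v_{jk}}P_{jk})\to0\qquad(t\to\infty).
\end{equation}

We also need the following consequence of Lemma~\ref{lem:split}. Suppose an orbit stays $e^{-ct}$-split along a flag for $O(t)$ steps, and multiply its parts by fixed constants. The resulting sums follow $T$ with an exponentially small error in each step. They therefore stay within $o(1)$ of a true orbit. We say that the constants are \emph{carried along}.

Fix $h>0$. Let $m_j$ be a multiple of $\kappa$ nearest to $u_jh$, and let $\eta_j=|m_j-u_jh|$. Then $0=m_0\le m_1\le\dots\le m_r$. We claim that
\begin{equation}\label{eq:claim}
d\Bigl(Q(n_j+m_j,t+h),\bigoplus_ke^{hx_{jk}(u_j)}P_{jk}\Bigr)\le C(\eta_1+\dots+\eta_j)+o(1),
\end{equation}
with $C$ independent of $h$. For $j=0$, carry the constants $1$ and $e^{-h}$ along from time $0$ to $n_0$.

Given \eqref{eq:claim} for $j$, apply $T$ another $m_{j+1}-m_j$ times. By \eqref{eq:reg} this changes the factors to $e^{hx_{jk}(u_{j+1})}$, at a cost $O(\eta_j+\eta_{j+1})+o(1)$. The new factors are constant on each block formed at time $u_{j+1}$. The gaps between these blocks are positive on $[u_j',u_{j+1}']$. So the factors are carried along from $n_j$ to $n_{j+1}$, which is the claim for $j+1$.

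By Lemma~\ref{lem:split}(a), the resistance between two vertices of an $o(1)$-split network is asymptotic to their resistance in the first part which connects them. Thus at time $n_r$ the sum in \eqref{eq:read} is determined by the cluster of height $-\gamma$. Now \eqref{eq:claim} with $j=r$ gives the assertion, with $c_j=u_j/\kappa$.
\end{proof}

\begin{thm}\label{thm:gen}
Let $X$ be coherent with bounded geometry. There are $d_s\in[1,2)$, numbers $c_1,\dots,c_r>0$ and a positive sequence $\phi$ such that, for all $x,y\in VX$,
\[
p^{(n)}(x,y)=e_n(x,y)\deg(y)\,n^{-d_s/2}\phi(n)(1+o(1)),
\]
and such that the following hold.
\begin{enumerate}[(a)]
\item $(\log n)^{-C}\le\phi(n)\le(\log n)^C$ for large $n$.
\item Every sequence of integers tending to infinity has a subsequence $(N_i)$ with
\[
\frac{\phi(\lfloor uN_i\rfloor)}{\phi(N_i)}\to\sigma(c_1\log u,\dots,c_r\log u)
\]
locally uniformly in $u>0$. Here $\sigma$ is positive, continuous and $1$-periodic in each variable. It may depend on the subsequence.
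\end{enumerate}
\end{thm}

\begin{proof}
Put $d_s=2-2\gamma$, $\phi(n)=n^{1-\gamma}q_n(o,o)$ and $\mathbf c=(c_1,\dots,c_r)$. Since $g(s)$ decreases and $sg(s)$ increases, $\Lambda$ is Lipschitz. Along a subsequence, $\Lambda(\log N_i+h)-\Lambda(\log N_i)$ thus tends to a function $\Phi(h)$. By Theorem~\ref{thm:green}, $\Phi(h)=\Psi(h\mathbf c)$ for a Lipschitz function $\Psi$ on the closure $\mathbb T$ of $\R\mathbf c$ in $\R^r/\Z^r$.

The measures $\nu_i(A)=N_i\nu_{oo}(A/N_i)/g(1/N_i)$ satisfy
\[
\int\frac{d\nu_i(\xi)}{z+\xi}=\frac{g(z/N_i)}{g(1/N_i)}\to z^{-\gamma}e^{\Psi(-\mathbf c\log z)}\qquad(z>0).
\]
The limit vanishes as $z\to\infty$, so the probability measures $\nu_i/(1+\xi)$ are tight. By uniqueness of the Stieltjes transform they converge weakly to some $\nu/(1+\xi)$. For $n/N_i\to u>0$ it follows that
\[
\frac{N_i\,q_n(o,o)}{g(1/N_i)}\to k(u)=\int e^{-u\xi}\,d\nu(\xi)\in(0,\infty).
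\]
The initial sequence was arbitrary, so
\begin{equation}\label{eq:taub}
q_n(o,o)\asymp g(1/n)/n ,
\end{equation}
which proves (a). The limit in (b) is $u^{1-\gamma}k(u)/k(1)$.

For $w=\mathbf c\log u$, the function $z^{-\gamma}e^{\Psi(w-\mathbf c\log z)}$ is the Stieltjes transform of a rescaling $\nu_w$ of $\nu$, and $\int e^{-\xi}\,d\nu_w=u^{1-\gamma}k(u)$. The tightness argument shows that $\nu_w$ exists for every $w\in\mathbb T$, and that this integral is positive and continuous in $w$. Extending it from $\mathbb T$ to the whole torus proves (b).

Finally, $q_n(x,\cdot)$ has Dirichlet energy $\int_{[0,1]}\xi(1-\xi)^{2n}\,d\nu_{xx}\le q_n(x,x)/n$. Hence
\[
|q_n(x,y)-q_n(x,x)|^2\le d_X(x,y)\,q_n(x,x)/n .
\]
As $q_n$ is symmetric and $nq_n(o,o)\to\infty$, we get in turn $q_n(o,o)\sim q_n(o,x)\sim q_n(x,x)\sim q_n(x,y)$. Lemma~\ref{lem:parity} completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

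Each example is given by a labelled cell graph $X_1$ and a clique $X_0$ in it. Substituting $X_1$ for every clique of $X_n$ gives $X_{n+1}\supset X_n$, and $X$ is the union.

\begin{exmp}
The pentagasket graph, made of cliques of order $5$, violates (S2). It is balanced because $5$ is prime, so Theorem~\ref{thm:exp} applies. For an example with unbounded degrees, join two boundary vertices by $k\ge2$ paths of length three, and let the neighbours of each boundary vertex be mutually adjacent. Let $X_0$ be the middle edge of a path. Theorem~\ref{thm:exp} applies with $\mu=k(k+2)$ and $\rho=3/k$. Thus $d_s=2$ for $k=3$, and $d_s>2$ for $k\ge4$.
\end{exmp}

\begin{exmp}[a logarithmic factor]
Glue four triangles by $\iota_1(2)=\iota_2(1)=\iota_3(1)$ and $\iota_3(3)=\iota_4(1)$. The boundary vertices are $1=\iota_1(1)$, $2=\iota_2(2)$ and $3=\iota_4(3)$. Let $X_0$ be the fourth triangle. Then $X$ has degrees at most $6$ and origin vertex $o=3$.

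Write $T^nE_0$ as a star with resistances $r_1,r_2,r_3$. One substitution replaces them by $r_1+r_2$, $r_1+r_2$ and $2(r_1+r_3)$. So $r_1=r_2=2^n/3$ and $r_3=(n+1)2^n/3$. Summing over the levels shows that $X_n$ has resistance diameter $O(n2^n)$. Its volume is of order $4^n$.

Let $s=1/(n8^n)$. A function with $u(o)=1$ is either at least $\frac12$ on $X_n$ or has energy at least $c/(n2^n)$. In both cases $(Q_s)_X(u)\ge c/(n2^n)$. This order is attained by the harmonic function on $X_n$ which vanishes at the other two boundary vertices. So $g(s)\asymp n2^n$, and \eqref{eq:taub} gives
\[
p^{(n)}(o,o)\asymp\Bigl(\frac{\log n}{n}\Bigr)^{2/3}.
\]
\end{exmp}

\begin{exmp}[two periods]
Let $\theta=4$ and $\mu=9$. Glue three cliques as in the Sierpi\'nski graph, by $\iota_a(b)=\iota_b(a)$ for $a,b\le3$, with boundary vertices $a=\iota_a(a)$. At each of the three junctions attach a \emph{tooth}. It consists of two cliques glued at their vertices $1$, and is rooted at the vertex $4$ of the first. The vertex $4$ of the second clique of one tooth is the boundary vertex $4$. Let $X_0$ be the clique containing $o=1$. The degrees are bounded. We show that some limit in Theorem~\ref{thm:gen}(b) is not periodic in $\log u$.

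Initially the pieces are separated by the partitions $123|4|*$ and $1234|*$, and have eigenvalues $\frac35,\frac12,9$. The last two collide at $u_1=1/\log18$. They leave separated by $123{*}|4$, with eigenvalues $3$ and $1$. The first two pieces collide at $u_2=u_1\log6/\log5$ and form one piece of eigenvalue $1$. Hence
\[
d_s=2-2\,\frac{\log(5/3)}{\log5}\cdot\frac{\log6}{\log18}.
\]

Let $y_n(s)$ be the conductance between the root and $*$ in a tooth made of two copies of $X_n$. This tooth has volume of order $9^n$ and resistance diameter $O(2^n)$. In $X_n$ the conductance between $4$ and $\{1,2,3\}$ is $O(2^{-n})$, as one sees by shorting the labels $1,2,3$ in every clique. Test functions therefore give $y_j(s)=O(9^js)$, and $y_j(18^{-n})=O(2^{-n})$ for $j\ge n$. So
\[
y(s)=4s+\sum_{j\ge0}3^{-j-1}y_j(s)\qquad\text{satisfies}\qquad y(18^{-n})=O(6^{-n}).
\]

Let $s=e^{-t}$. By symmetry, the trace of $Q(n,t)$ on $\{1,2,3,*\}$ is a triangle with conductances $a_n$ whose corners are joined to $*$ by conductances $b_n$. Here $a_0\sim\frac43$ and $b_0\sim4s$. The passage to $n+1$ is that of the Sierpi\'nski graph, with an extra conductance $y_n$ from each junction to $*$. Let $n_1$ be as in the proof of Theorem~\ref{thm:green}. By \eqref{eq:shadow}, $(b_n+y_n)/a_n\le e^{-ct}$ for $n\le n_1+O(1)$. In this range Lemma~\ref{lem:split} gives $a_{n+1}=\frac35a_n$ and $b_{n+1}=3b_n+y_n$, with exponentially small relative errors. Thus $a_{n_1}\sim\frac43(\frac35)^{n_1}$ and $b_{n_1}\sim3^{n_1}y(s)$. For $n_1\le n\le3t$, \eqref{eq:shadow} gives $y_n/b_n\le e^{-ct}$, so the teeth can be neglected. If $\tilde g$ is the Green function at the corner of the one-sided Sierpi\'nski graph, then \eqref{eq:read} yields
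\begin{equation}\label{eq:comp}
g(s)\sim\tfrac34\,\tilde g\bigl(\tfrac38y(s)\bigr).
\end{equation}
Moreover, \eqref{eq:claim} with $j=1$ and $h=\kappa\log18$ shows $y(18^{-\kappa}s)\sim6^{-\kappa}y(s)$.

Let $\xi_l,\varphi_l$ be the eigenvalues and normalised eigenfunctions of the $n$-th tooth, with Dirichlet condition at the root. Up to an additive constant, $y_n(s)/s=\sum_l\xi_l\langle\one,\varphi_l\rangle^2/(s+\xi_l)$. The volume and resistance bounds give $\xi_1\asymp18^{-n}$ and $\|\varphi_1\|_\infty^2=O(2^n\xi_1)$. Hence $\langle\one,\varphi_1\rangle\ge1/\|\varphi_1\|_\infty\ge c3^n$. Along a subsequence, $6^ny(18^{-n}z)/z$ therefore tends to a Stieltjes function whose measure has an atom in $(0,\infty)$. So the limit is not a multiple of a power of $z$. Along this subsequence
\[
-\log\bigl(6^ny(18^{-n}e^{-h})\bigr)\to ah+\alpha(h),\qquad a=\frac{\log6}{\log18},
\]
where $\alpha$ is continuous and non-constant, with period $\kappa\log18$.

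By \cite{GW}, $\log\tilde g(e^{-w})=\tilde\gamma w+\beta(w)+o(1)$, where $\tilde\gamma=\log(5/3)/\log5$ and $\beta$ is continuous and non-constant with period $\log5$. Take $N_i=18^{n_i}$ along a further subsequence for which $n_i\log6$ converges modulo $\log5$. By \eqref{eq:comp}, after translating $\beta$, the function $\Phi$ in the proof of Theorem~\ref{thm:gen} is
\[
\Phi(h)=\tilde\gamma\alpha(h)+\beta(ah+\alpha(h))+\text{const}.
\]
Suppose that $\Phi$ has a period $P>0$. Since $\log6/\log5$ is irrational, the line $w=ah$ is dense modulo the periods of $\alpha$ and $\beta$. So $\tilde\gamma\alpha(h)+\beta(w+\alpha(h))$ is invariant under $(h,w)\mapsto(h+P,w+aP)$. Averaging over $w$ shows that $P$ is a period of $\alpha$, and then $aP$ is a period of $\beta$. This makes $\log6/\log5$ rational, a contradiction. Since $z^{-\gamma}e^{\Phi(-\log z)}$ is the Laplace transform of $k$, the limit $u^{1-\gamma}k(u)/k(1)$ is not periodic in $\log u$ either.

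Thus $p^{(n)}(o,o)$ is not asymptotic to a power of $n$ times a periodic function of $\log n$, even if a slowly varying factor is allowed.
\end{exmp}

\end{document}
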